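\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{MainThm}[Thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[A lower bound for resolution by permissible blow-ups]
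{An exponential lower bound for resolution of singularities by permissible blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct normal surfaces in affine four-space, given by two equations of degree at most $D$, for which every resolution by permissible blow-ups has at least $D^{cD}$ steps.
We prove the same bound for hypersurfaces of dimension at least three.
The results hold in any characteristic and do not depend on a resolution algorithm.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Hironaka \cite{H} proved that a variety over a field of characteristic zero can be made regular by finitely many permissible blow-ups, i.e., by blowing up regular centers along which the variety is normally flat.
Bierstone and Milman \cite{BM} gave a canonical choice of such centers.
In dimension two, Cossart, Jannsen and Saito \cite{CJS} proved the theorem for all reduced excellent schemes.
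It is natural to ask how many blow-ups are needed, and in particular whether, in a fixed dimension, their number can be bounded by a polynomial in the degree.

For curves the answer is yes, since each blow-up of a singular point lowers the $\delta$-invariant; see \cite{T} for the cost of the computation.
In higher dimensions, Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite{BGMW1} bound the complexity of a version of Hironaka's algorithm on an $m$-dimensional ambient variety by a function in the Grzegorczyk class $\mathcal E^{m+3}$; see also \cite{BGMW2}.
Blanco \cite{Bl} estimates the length of Villamayor's algorithm in a monomial case.
For surfaces, Piedra and Tornero \cite{PT} and Cobo, Soto and Tornero \cite{CST} study the number of blow-ups which the Levi--Zariski strategy takes to lower the multiplicity.

These works concern particular strategies.
Heintz, Kuijpers and Rojas Paredes \cite{HKR} raised the problem of proving lower bounds for the number of blow-ups that are \emph{necessary} to resolve a singularity, and noted that only upper bounds were known.
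In this article, we prove such lower bounds for permissible blow-ups.
They show that there is no polynomial bound in any dimension greater than one.
We do not know of an earlier superpolynomial lower bound that holds for every choice of centers.

\smallskip

Let $X$ be a reduced scheme of finite type over a field.
We denote by $\ell(X)$ the least length $l$ of a sequence of permissible blow-ups
$$
X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_l
$$
with $X_l$ regular, and we put $\ell(X)=\infty$ if there is no such sequence.
The centers may be disconnected, and we require neither canonicity nor normal crossings.
By \cite{H} and \cite{CJS}, $\ell(X)$ is finite in characteristic zero and in dimension two.

\begin{MainThm}\label{MainThm}
There is a constant $c>0$ such that the following holds over every infinite field $k$.
\begin{enumerate}
\item For all large $D$, there is a surface $X\subset\A^4_k$, defined by two polynomials of degree at most $D$, with
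$$
\ell(X)\geq D^{cD}.
$$
\item For every $d\geq3$ and all large $D$, there is a hypersurface $X\subset\A^{d+1}_k$ of degree at most $D$ with $\ell(X)\geq D^{cD}$.
\item For all large $D$, there is a surface $X\subset\A^3_k$ of degree at most $D$ with $\ell(X)\geq D^{c\log D}$.
\end{enumerate}
In each case, $X$ is normal and is smooth outside the origin.
\end{MainThm}

For a hypersurface, normal flatness along a regular center means constant multiplicity.
Hence (2) and (3) apply to every resolution by regular equimultiple centers.
From (1) we also get surfaces in $\A^n$, defined by quadratic equations, which need doubly exponentially many blow-ups in $n$ (Corollary \ref{Cor:quadrics}).

We obtain bounds for all algorithms by constructing sequences of points at which there is only one permissible center.
The blow-up of a point acts linearly on the exponents of a binomial.
We find exponents that return to their initial shape after $t$ blow-ups, with the parameter $t$ replaced by $t-1$.
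During these blow-ups, the order of the original maximal ideal along the newest exceptional divisor is multiplied by at least $t$.
Thus a perturbation of degree $O(T)$ eventually vanishes to order at least $T!/2$.
If the unperturbed scheme is not reduced, this produces a singularity in codimension one that can only be removed slowly.

\smallskip

In \S1 we recall what we need on permissible centers and introduce forced blow-ups.
In \S2 we construct the binomials.
Parts (2) and (3) of the theorem are proved in \S3.
For part (1), we determine the order of the ideals of the strict transforms in \S4, and we count the blow-ups over the last exceptional curve in \S5.

\section{Forced blow-ups}

Throughout the article, $k$ is an infinite field.
If $\fp$ is a prime of a regular ring $R$, then $\ord_\fp$ denotes the order of an element or of an ideal in the local ring $R_\fp$.
We use two classical facts: in a regular local ring $(R,\fm)$ one has $\ord_\fp\leq\ord_\fm$, and the order of a hypersurface does not increase when we blow up the closed point and take the strict transform.

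\begin{Def}[\cite{CJS} Definition 2.1]
A closed subscheme $Y\subset X$ with ideal $\mathcal I$ is a \emph{permissible center} if $Y$ is regular, $Y$ contains no irreducible component of $X$, and all $\mathcal I^j/\mathcal I^{j+1}$ are flat $\cO_Y$-modules.
\end{Def}

Normal flatness enters our proofs only through the following consequence of a criterion due to Hironaka.

\begin{Thm}[\cite{CJS} Theorem 2.2(2)]\label{Thm:order}
Let $(R,\fm)$ be an excellent regular local ring and $0\neq I\subset\fp\subset R$.
If $V(\fp)$ is a permissible center of $\Spec(R/I)$, then $I$ has generators $f_i$ with $\ord_\fp f_i=\ord_\fm f_i$.
In particular, $\ord_\fp I=\ord_\fm I$.
\end{Thm}

\begin{Def}
A local ring $\cO$ is \emph{forced} if it is not regular and the closed point is the only non-empty permissible center of $\Spec(\cO)$.
A \emph{quadratic transform} of $\cO$ is the local ring of the blow-up of the closed point at a point, not necessarily closed, of the exceptional fiber.
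\end{Def}

\begin{Ex}\label{Ex:forced}
A singular local ring of dimension one is forced.
By Theorem \ref{Thm:order}, so is an isolated singularity $R/I$ with $0\neq I\subset\fm^2$.
\end{Ex}

\begin{Lem}\label{Lem:chain}
Let $\cO_1,\ldots,\cO_s$ be forced local rings.
Suppose $\cO_1$ is a local ring of $X$ and each $\cO_{i+1}$ is a quadratic transform of $\cO_i$.
Then $\ell(X)\geq s$.
\end{Lem}

\begin{proof}
Consider a resolution of $X$ by permissible blow-ups, and suppose $\xi\in X_a$ has local ring $\cO_i$.
As long as the centers avoid $\xi$, this point lifts with the same local ring.
Since $\cO_i$ is singular, some center contains the lifted point.
The ideal of this center in $\cO_i$ is the maximal ideal, because $\cO_i$ is forced.
Blowing up commutes with localization, so $\cO_{i+1}$ is a local ring of the next scheme if $i<s$.
Thus the rings $\cO_i$ account for $s$ different blow-ups.
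\end{proof}

\begin{Setup}\label{Setup:word}
Let $k[x]=k[x_1,\ldots,x_n]$ and let $(R,\fm)$ be its local ring at the origin.
By \emph{step $j$} we mean blowing up the origin and passing to the $x_j$-chart.
We keep the names of the variables, so this is the substitution $x_l\mapsto x_lx_j$ for $l\neq j$.
It sends $x^a$ to $x^{\sigma_j(a)}$, where
$$
\sigma_j:\IZ^n\longrightarrow\IZ^n
$$
replaces the $j$-th entry by the sum of all entries.

Consider a sequence of steps $j_1,\ldots,j_m$ with $j_1\neq j_2$.
\emph{Stage $i$} is the chart reached after $i$ steps.
For $i\geq1$, the pull-back of the original maximal ideal to stage $i$ is generated by $x^{b(i)}$, where $b(1)$ is the $j_1$-th unit vector and $b(i)=\sigma_{j_i}(b(i-1))$.
The variable $x_l$ is \emph{exceptional} at stage $i$ if $b_l(i)>0$.
We call
$$
W:=b_{j_m}(m)
$$
the \emph{weight} of the sequence.
\end{Setup}

\begin{Lem}\label{Lem:criterion}
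Let $X\subset\A^n_k$ be regular outside the origin, and let $I\subset R$ be the ideal of its strict transform at some stage $i\geq1$.
Suppose $\nu:=\ord_\fm I\geq2$ and $I$ contains an element $G+\vp$ such that
\begin{enumerate}
\item $\vp$ is divisible by $x_l^\nu$ for every exceptional variable $x_l$, and
\item $\ord_\fp G<\nu$ for every prime $\fp\neq\fm$ of $R$ containing an exceptional variable.
\end{enumerate}
Then $R/I$ is forced.
\end{Lem}

\begin{proof}
The ring is singular since $\nu\geq2$.
Suppose $V(\fp)$ is permissible and $\fp\neq\fm$.
Theorem \ref{Thm:order} gives $\ord_\fp I=\nu$, so $R/I$ is singular at $\fp$.
Therefore $\fp$ lies over the origin of $X$, i.e., it contains an exceptional variable.
Then $G+\vp$ and $\vp$ both have order at least $\nu$ at $\fp$, which contradicts (2).
\end{proof}

The next two lemmas provide the perturbations $\vp$.

\begin{Lem}\label{Lem:perturb}
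In Setup \ref{Setup:word}, let $N\geq1$ and let $\vp_0$ be a polynomial of order at least $3N+1$.
Suppose $\vp_i$ is obtained from $\vp_{i-1}$ by step $j_i$, followed by division by a power of $x_{j_i}$ with exponent at most $N$.
Then, for $i\geq1$, $\vp_i$ is a polynomial divisible by $x_l^{N+b_l(i)}$ for every exceptional variable $x_l$.
\end{Lem}

\begin{proof}
The polynomial $\vp_1$ is divisible by $x_{j_1}^{2N+1}$.
Hence $\vp_2$ is divisible by $x_{j_1}^{2N+1}x_{j_2}^{N+1}$.
This settles $i\leq2$.
For $i\geq3$, there are at least two exceptional variables at stage $i-1$.
By induction,
$$
\ord_\fm\vp_{i-1}\geq2N+\sum_l b_l(i-1)=2N+b_{j_i}(i).
$$
This gives the assertion for $l=j_i$.
The exponents of the other variables do not change.
\end{proof}

\begin{Lem}\label{Lem:Bertini}
Let $G_1,\ldots,G_e\in k[x]$ with $e\leq n-2$, and let $M\geq1$.
For general polynomials $p_{ai}$ of degree at most one, the scheme defined by
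$$
G_a+\sum_{i=1}^n x_i^Mp_{ai},\qquad 1\leq a\leq e,
$$
is normal, and is smooth of dimension $n-e$ outside the origin.
\end{Lem}

\begin{proof}
This is the usual Bertini argument.
Let $P$ be a geometric point with $x_i(P)\neq0$.
The functions $x_i^Mp$, $\deg p\leq1$, realize every value and every differential at $P$.
So the coefficients for which all $e$ equations vanish at $P$ with dependent differentials form a set of codimension $e+(n-e+1)=n+1$.
Since $P$ varies in dimension $n$, we get smoothness outside the origin.
A complete intersection of dimension at least two with at most one singular point is normal.
\end{proof}

\section{Two sequences of binomials}

For $h\in\IZ^n$, write $h=h^+-h^-$, where $h^\pm$ have non-negative entries and disjoint supports, and put
$$
g_h:=x^{h^+}-x^{h^-}.
$$
The strict transform of $g_h$ under step $j$ is $g_{\sigma_j(h)}$.
This is the transformation rule behind Hironaka's polyhedra game \cite{Sp}.

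\begin{Def}
The vector $h$ \emph{blocks} the index $i$ if $h_i\cdot\sum_{l\neq i}h_l<0$.
\end{Def}

\begin{Lem}\label{Lem:block}
Let $r\leq n$ and let $G$ be a product of binomials $g_h$, where the $h\in\IZ^r$ have no zero entries.
Suppose each of the indices $1,\ldots,r$ is blocked by one of these vectors.
If a prime $\fp\subset R$ contains some, but not all, of $x_1,\ldots,x_r$, then $\ord_\fp G<\ord_\fm G$.
\end{Lem}

\begin{proof}
The variables in $\fp$ are part of a regular system of parameters of $R_\fp$, and the others are units.
Up to units, the two terms of $g_h$ are distinct monomials in these parameters.
Hence
$$
\ord_\fp g_h=\min\Big\{\sum_{x_l\in\fp}h^+_l,\ \sum_{x_l\in\fp}h^-_l\Big\}\leq\ord_\fm g_h.
$$
Choose $i\leq r$ with $x_i\notin\fp$ and a vector $h$ blocking $i$.
Replacing $h$ by $-h$ if necessary, we may assume $h_i>0$.
Then $\sum_{l\neq i}h_l^+$ is smaller than both $\sum_lh_l^+$ and $\sum_lh_l^-$.
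So the inequality is strict for this $h$.
\end{proof}

Our first sequence uses one binomial in three variables.

\begin{Prop}\label{Prop:three}
For $T\geq1$, there are a vector $h\in\IZ^3$ and a sequence of steps as in Setup \ref{Setup:word} such that
$$
\ord_\fm g_h=3^{T+1},\qquad \deg g_h\leq2\cdot3^{T+1},\qquad W\geq3^{T(T+1)/2},
$$
and such that, at every stage, the transform of $h$ blocks all three indices.
\end{Prop}

\begin{proof}
A vector $(\alpha,\beta,-\gamma)$ with $0<\alpha,\beta<\gamma$ blocks all indices, and all vectors below are of this form.
Put $a_r:=(3^{r+1}+3)/2$, so that $a_0=3$ and $a_r=3a_{r-1}-3$.
Start with $h=(a_T-1,a_T-2,-a_{T+1})$.
Step $3$ leads to $(a_T-1,a_T-2,-a_T)$, with $b_3=1$.

Now let $r\geq1$, $a=a_r$ and $a'=a_{r-1}$.
We perform step $2$ exactly $2a'-4=3^r-1$ times, then step $1$, then step $3$:
\begin{align*}
(a-1,\,a-2,\,-a)&\longmapsto(a-1,\,a'-1,\,-a)\\
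&\longmapsto(a'-2,\,a'-1,\,-a)\longmapsto(a'-2,\,a'-1,\,-a').
\end{align*}
Each step $2$ adds at least $b_3$ to $b_2$.
Hence the final step multiplies $b_3$ by at least $3^r$.
We exchange the names of $x_1$ and $x_2$ and repeat, for $r=T,\ldots,1$.
\end{proof}

Here the degree is divided by about three in each round.
With four variables, we can make it drop by only a bounded amount.
For integers $t\geq2$ and $0\leq s\leq t$, the \emph{state} $(t,s)$ is the triple of vectors
\begin{equation}\label{eq:ABC}
\begin{array}{rcrrrr}
A(t,s)&=&(\,3t-3s+4,&4,&-3t-2,&3t-5\,),\\[2pt]
B(t,s)&=&(\,4-3s,&-3t-5,&3t-2,&4\,),\\[2pt]
C(t,s)&=&(\,6s-3t-8,&3t+1,&4,&1-3t\,).
\end{array}
\end{equation}

\begin{Obs}\label{Obs:ABC}
The following properties are read off from \eqref{eq:ABC}.
\begin{enumerate}
\item We have $A+B+C=0$.
All entries are congruent to $1$ modulo $3$, hence non-zero.
Each vector has an entry $4$ and an odd entry, hence is primitive.
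\item Each of $g_A,g_B,g_C$ vanishes at the origin and has degree at most $6t+7$.
\item The vector $A$ blocks $1$ and $3$, since the sums of the other entries are $-3$ and $6t-3s+3$.
The vector $B$ blocks $2$ and $4$, since these sums are $3t-3s+6$ and $-3s-3$.
\item The last three entries of $A$, $B$, $C$ add up to $-3$, $-3$, $6$, respectively.
So, for $s<t$, step $1$ takes the state $(t,s)$ to $(t,s+1)$.
\item For $t\geq3$, the cyclic renaming $(h_1,h_2,h_3,h_4)\mapsto(h_2,h_3,h_4,h_1)$ gives
$$
A(t,t)\mapsto B(t-1,0),\quad B(t,t)\mapsto C(t-1,0),\quad C(t,t)\mapsto A(t-1,0).
$$
\end{enumerate}
\end{Obs}

\begin{Setup}\label{Setup:four}
Let $T\geq3$.
We start in the state $(T+1,T)$, perform step $1$ and rename the variables, which leads to $(T,0)$.
Then, for $t=T,\ldots,3$, we perform step $1$ exactly $t$ times and rename the variables.

In the original numbering, the first two steps are different, so we are in Setup \ref{Setup:word}.
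The stages $1,\ldots,m-1$ are the states $(t,s)$ with $3\leq t\leq T$ and $0\leq s<t$.
We call them the \emph{intermediate states}.
The last stage is the state $(2,0)$, where $x_4$ defines the last exceptional divisor.
The variable $x_4$ is exceptional at every stage $i\geq1$, and each step adds at least $b_4$ to $b_1$.
Thus $b_4$ is multiplied by at least $t$ between the states $(t,0)$ and $(t-1,0)$, and
\begin{equation}\label{eq:weight}
W\geq T!/2.
\end{equation}
\end{Setup}

\section{The case of hypersurfaces}

We now turn the weight of a sequence into a number of blow-ups.

\begin{Prop}\label{Prop:hyper}
In Setup \ref{Setup:word}, let $G_0$ be a polynomial of order $\nu$, with strict transforms $G_1,\ldots,G_m$.
Assume that $G_m\in\fm$ and that
$$
\ord_\fp G_i<\ord_\fm G_i
$$
for $1\leq i<m$ and every prime $\fp\neq\fm$ of $R$ containing an exceptional variable.
If $\vp_0$ has order at least $6\nu+1$ and $X=V(G_0^2+\vp_0)$ is regular outside the origin, then
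$$
\ell(X)\geq\frac{W}{2\nu}.
$$
\end{Prop}

\begin{proof}
Put $N:=2\nu$ and $\nu_i:=\ord_\fm G_i$, so $1\leq\nu_i\leq\nu$.
Define $\vp_i$ as in Lemma \ref{Lem:perturb}, dividing by $x_{j_i}^{2\nu_{i-1}}$.
Then $\ord_\fm\vp_i>N$ for all $i$.
By induction, $F_i:=G_i^2+\vp_i$ has order $2\nu_i$ and defines the strict transform of $X$.
The rings $R/(F_i)$, $0\leq i<m$, are forced by Example \ref{Ex:forced} and Lemma \ref{Lem:criterion}.

Let $\fp\subset R$ be a minimal prime over $(x_{j_m},G_m)$.
It has height two, since $x_{j_m}$ does not divide $G_m$.
Put $S_0:=R_\fp$.
Then $S_0/(F_m)$ is a quadratic transform of $R/(F_{m-1})$, and $\vp_m$ has order at least $N+W$ in $S_0$.

Choose successive two-dimensional quadratic transforms $S_1,S_2,\ldots$ of $S_0$ at points lying on the strict transform of $V(G_m)$.
This strict transform has an equation $\gamma_a\in S_a$ of order between $1$ and $\nu$.
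We claim that, for $aN<W$, the strict transform of $F_m$ in $S_a$ is
$$
\gamma_a^2+\psi_a,\qquad\text{with }\ord\psi_a\geq N+W-aN>N.
$$
Indeed, such an element has order $2\ord\gamma_a\leq N$, so the next blow-up divides both summands by this power of the exceptional parameter.
In particular, $S_a/(\gamma_a^2+\psi_a)$ is singular of dimension one, hence forced.
There are at least $W/N$ such indices $a$, and Lemma \ref{Lem:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(2) and (3)]
In both cases we obtain $\vp_0$ from Lemma \ref{Lem:Bertini}, applied to $G_0^2$ with $M=6\nu+1$.
Then $X$ is normal, smooth outside the origin, and of degree at most $\max\{2\deg G_0,\,6\nu+2\}$.

For (2), we use Setup \ref{Setup:four} and
$$
G_0:=g_A\,g_B\,g_C\cdot x_5\cdots x_{d+1}.
$$
The strict transforms have the same form, with $A,B,C$ taken in the current state.
Let $\fp\neq\fm$ contain an exceptional variable, which is one of $x_1,\ldots,x_4$.
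If $\fp$ does not contain all of these four, then the order of $g_Ag_Bg_C$ drops at $\fp$, by Lemma \ref{Lem:block} and Observation \ref{Obs:ABC}.
Otherwise, one of $x_5,\ldots,x_{d+1}$ is a unit at $\fp$.
So Proposition \ref{Prop:hyper} applies.
We have $\nu\leq\deg G_0\leq18T+36+d$.
By \eqref{eq:weight},
$$
\deg X\leq6(18T+36+d)+2,\qquad \ell(X)\geq\frac{T!}{4(18T+36+d)}.
$$

For (3), we take $G_0=g_h$ from Proposition \ref{Prop:three}.
Lemma \ref{Lem:block} and Proposition \ref{Prop:hyper} give
$$
\deg X\leq6\cdot3^{T+1}+2,\qquad \ell(X)\geq\tfrac12\cdot3^{(T+1)(T-2)/2}.
$$
In each case, we choose the largest $T$ for which the bound on the degree is at most $D$.
\end{proof}

\section{Control on the order of the ideal of a surface}

For part (1), we cut the threefold $V(g_Ag_Bg_C)$ with a second hypersurface.
The ideal of a strict transform need not be generated by the transforms of the two equations.
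We will show that, if the second equation is a high enough power of a binomial, then no element of smaller order appears.

\begin{Setup}\label{Setup:surface}
In the initial state of Setup \ref{Setup:four}, put
$$
G:=g_A\,g_B\,g_C,\qquad H:=g_{A-B}^{\,108},\qquad N:=216\,(6T+13).
$$
Lemma \ref{Lem:Bertini} with $M=3N+1$ provides polynomials
$$
F=G+\vp,\qquad F'=H+\psi
$$
of degree at most $3N+2$ such that $X:=V(F,F')\subset\A^4_k$ is a normal surface, smooth outside the origin.

At each later stage, we use the same letters for the strict transforms of $G,H,F,F'$.
In the state $(t,s)$, we have $G=g_Ag_Bg_C$ and $H=g_E^{108}$, where $E$ is one of $A-B$, $B-C$, $C-A$.
Since $\deg g_E\leq2(6t+7)$, both $G$ and $H$ have degree at most $N$.
By Lemma \ref{Lem:perturb}, we still have $F=G+\vp$ and $F'=H+\psi$, and
\begin{equation}\label{eq:divisible}
x_l^{N+b_l}\ \text{ divides $\vp$ and $\psi$ for every exceptional variable } x_l.
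\end{equation}
The ideal $J\subset k[x]$ of the strict transform of $X$ is the saturation of $(F,F')$ with respect to the exceptional variables.
Writing $k[x^\pm]$ for the ring of Laurent polynomials, we get
\begin{equation}\label{eq:J}
(F,F')\subset J\subset(F,F')\,k[x^\pm].
\end{equation}
\end{Setup}

\begin{Prop}\label{Prop:order}
In every intermediate state, $\ord_\fm J=\ord_\fm G$ and $R/JR$ is forced.
\end{Prop}

\begin{proof}
Let $(t,s)$ be the state, so $t\geq3$.
For $h\in\IZ^4$, let $\bar h\in\IZ^3$ consist of the last three entries of $h$.
From \eqref{eq:ABC} we compute the vector product
\begin{equation}\label{eq:cross}
\bar A\times\bar B=-9\,\bar w,\qquad\text{where }\ w:=(0,\ t^2-t+2,\ t^2-1,\ t^2+t+2).
\end{equation}
Thus $w$ is orthogonal to $A,B,C$, and $w_2\leq w_3\leq w_4\leq2w_2$.

\smallskip
\emph{Elements of small degree.}
We first show:
\begin{equation}\label{eq:small}
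\parbox{0.8\textwidth}{if a polynomial $f\in(G,H)\,k[x^\pm]$ has degree less than $54t$ in $x_2,x_3,x_4$, then $G$ divides $f$ in $k[x]$.}
\end{equation}
Let $h\in\{A,B,C\}$.
The Euclidean length of $\bar h$ is at most $6t+7\leq9t$.
Since $A+B+C=0$, the vector $\bar h\times\bar E$ is a non-zero integer multiple of $\bar A\times\bar B$, so its length is at least $9t^2$.
Hence $\bar E$ has distance at least $t$ from the line $\IR\bar h$.
So there is a linear form $\xi$ on $\IR^4$ of norm one, depending only on the last three entries, with
$$
\xi(h)=0,\qquad\xi(E)\geq t.
$$

As $h$ is primitive, $k[x^\pm]/(g_h)=k[\IZ^4/\IZ h]$ is a domain, and $\xi$ defines an $\IR$-grading on it.
The \emph{width} of a non-zero element is the difference between its highest and lowest degree.
It is additive on products.
The image of $H$ is non-zero, of width at least $108t$.
The image of $f$ is a multiple of it, and its degrees lie strictly between $-54t$ and $54t$.
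Therefore the image of $f$ is zero.

The elements $g_A,g_B,g_C$ are pairwise non-associated primes of $k[x^\pm]$, so $G$ divides $f$ in this ring.
No variable divides $G$, and \eqref{eq:small} follows.
We have also seen that $G$ and $H$ are coprime in $k[x^\pm]$.

\smallskip
\emph{Initial forms.}
Give $x_i$ the weight $w_i$.
For $0\neq f\in k[x^\pm]$, let $w(f)$ be the least weight of a monomial of $f$, and let $\ini(f)$ be the sum of the terms of this weight.
We put $w(0)=\infty$.
The polynomials $G$ and $H$ are homogeneous of weight at most $Nw_4$.
Since $x_4$ is exceptional, \eqref{eq:divisible} gives $\ini(F)=G$ and $\ini(F')=H$.

We claim that $\ini(f)\in(G,H)\,k[x^\pm]$ for $0\neq f\in J$.
The argument is standard.
By \eqref{eq:J}, we can write $f=pF+p'F'$ with $p,p'\in k[x^\pm]$.
Choose them so that the integer $\min\{w(pF),w(p'F')\}\leq w(f)$ is as large as possible.
If it were smaller than $w(f)$, then $\ini(p)G+\ini(p')H=0$.
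By coprimality, $\ini(p)=qH$ and $\ini(p')=-qG$ for some homogeneous $q$.
Replacing $(p,p')$ by $(p-qF',p'+qF)$ would increase the minimum.
So the minimum equals $w(f)$, which proves the claim.

\smallskip
\emph{Conclusion.}
Let $f\in J$ with $w(f)<27t\,w_4$.
As $w_4\leq2w_2$, the polynomial $\ini(f)$ has degree less than $54t$ in $x_2,x_3,x_4$.
By \eqref{eq:small}, $\ini(f)=pG$ with $p\in k[x]$ homogeneous.
Then $f-pF\in J$ has larger weight than $f$.
After finitely many repetitions, the weight is at least $27t\,w_4$.
This shows
$$
J\subset(F)+(x_2,x_3,x_4)^{27t}.
$$
We have $3\leq\ord_\fm F=\ord_\fm G\leq3(6t+7)\leq27t$.
Hence $\ord_\fm J=\ord_\fm G$.
The hypotheses of Lemma \ref{Lem:criterion} now hold by \eqref{eq:divisible}, Lemma \ref{Lem:block} and Observation \ref{Obs:ABC}.
\end{proof}

\section{The last exceptional curve}

It remains to study the last stage of Setup \ref{Setup:surface}, which is the state $(2,0)$.
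There,
$$
A=(10,4,-8,1),\qquad B=(4,-11,4,4),\qquad C=(-14,7,4,-5).
$$
These vectors are orthogonal to $w=(0,4,3,8)$, and they do not depend on $T$.
On the other hand, $\vp$ and $\psi$ are divisible by $x_4^{N+W}$.
Let $\fq:=(x_2,x_3,x_4)\subset k[x]$.

\begin{Prop}\label{Prop:curve}
There is an absolute constant $\lambda_0$ with the following property.
If $W\geq\lambda_0$, then $J\subset\fq$, and $\cO_0:=(k[x]/J)_\fq$ is the first member of a chain of successive quadratic transforms consisting of at least $2W/\lambda_0$ singular local rings of dimension one.
\end{Prop}

\begin{proof}
We construct a local ring that is finite over a singular branch of $X$ and contains many quadratic transforms of $\cO_0$.

\smallskip
\emph{Coordinates on the torus.}
Let $L\subset\IZ^4$ be the saturation of $\IZ A+\IZ B$.
Since $w$ is primitive and vanishes on $L$, we can fix a basis $\epsilon_1,\ldots,\epsilon_4$ of $\IZ^4$ such that $\epsilon_1,\epsilon_2$ is a basis of $L$, $w\cdot\epsilon_3=0$ and $w\cdot\epsilon_4=1$.
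Put
$$
y_1:=x^{\epsilon_1}-1,\qquad y_2:=x^{\epsilon_2}-1,\qquad u:=x^{\epsilon_3},\qquad v:=x^{\epsilon_4},
$$
$$
\Lambda:=k(u)[v]_{(v)},\qquad Q:=\Lambda[y_1,y_2]_{(v,y_1,y_2)}.
$$
In the regular local ring $Q$, each $x_i$ is $v^{w_i}$ times a unit.
The first unit vector is not in $L$, because $\bar A$ and $\bar B$ are linearly independent.
So the residue of $x_1$ is $u^a$ with $a\neq0$, which is transcendental over $k$.
Thus $Q$ dominates $k[x]_\fq$.

Write $G=x^\alpha\Gamma$ and $H=x^\beta\Delta$, where $x^\alpha,x^\beta$ are monomials of degree at most $N$ and
$$
\Gamma=(x^A-1)(x^B-1)(x^C-1),\qquad\Delta=(x^E-1)^{108}.
$$
These are coprime Laurent polynomials in $1+y_1$ and $1+y_2$, and both vanish to order at least two at $y=0$.
Hence
$$
\lambda:=\operatorname{length}\ k[y_1,y_2]_{(y_1,y_2)}/(\Gamma,\Delta)
$$
is finite and at least $2$.
There are only three possibilities for $E$, so B\'ezout's theorem bounds $\lambda$ by an absolute constant $\lambda_0$.
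Since $w_4=8$ is the largest entry of $w$, we have
\begin{equation}\label{eq:congruence}
F/x^\alpha\equiv\Gamma,\qquad F'/x^\beta\equiv\Delta\qquad\bmod v^{8W}Q.
\end{equation}

\smallskip
\emph{A local ring dominating $\cO_0$.}
Put $S:=Q/(F/x^\alpha,F'/x^\beta)$.
By \eqref{eq:congruence}, $S/vS$ has length $\lambda$.
So $F/x^\alpha,F'/x^\beta,v$ is a regular sequence in $Q$.
Thus $S$ has dimension one, $v$ is not a zero divisor in $S$, and $\Lambda\subset S$.

The ring $S[1/v]$ is a localization of $k[x^\pm]/(F,F')$, the coordinate ring of the intersection of $X$ with the torus.
Hence $S$ is reduced, and its minimal primes correspond to distinct irreducible components of $X$.
These components contain the origin, because the original coordinates are multiples of $x_4$.
As $X$ is normal, there is only one such component.
So $S$ is a domain, and its fraction field $K$ is the function field of this component.

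By \eqref{eq:J}, the ideal $J$ maps to zero in $S$.
Therefore $J\subset\fq$.
The ring $\cO_0$ belongs to a point of a blow-up of $X$ lying over the origin, so it is a domain with fraction field $K$, and $S$ dominates it.
Its residue field is $k(x_1)$, so it has dimension one.

Let $\rho$ be the largest integer with $\rho\lambda<8W$.
We have $y_i^\lambda\in(\Gamma,\Delta)Q$, hence $y_i^\lambda\in v^{8W}S$.
So $z_i:=y_i/v^\rho$ satisfies $z_i^\lambda\in vS$.
It follows that
$$
S':=S[z_1,z_2]\subset K
$$
is finite over $S$, and that it is local, since every maximal ideal contains $z_1$ and $z_2$.
As $S'/S$ has finite length, the snake lemma for multiplication by $v$ gives
\begin{equation}\label{eq:length}
\operatorname{length}_S(S'/vS')=\operatorname{length}_S(S/vS)=\lambda\geq2.
\end{equation}

For $r\geq1$, consider the subring $\Lambda_r:=\Lambda+v^rS'$ of $S'$.
If $z=a+v^rb$, with $a\in\Lambda$ and $b\in S'$, is a unit of $S'$, then $a$ is a unit of $\Lambda$ and
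$z^{-1}=a^{-1}-v^rb\,a^{-1}z^{-1}\in\Lambda_r$.
Since $y_1,y_2\in v^\rho S'$, we conclude that $\cO_0\subset S\subset\Lambda_\rho$.

\smallskip
\emph{The quadratic transforms.}
Choose a discrete valuation $\val$ of $K$ whose ring dominates $S'$, scaled so that $\val(v)=1$.
Let $\cO_0\subset\cO_1\subset\cdots$ be the quadratic transforms along $\val$.
They have dimension one.
We claim that
$$
\cO_i\subset\Lambda_{\rho-3i}\qquad\text{for }3i<\rho.
$$
Suppose $\cO_i\subset\Lambda_r$ with $r>3$.
Let $z$ be an element of least value $e$ in the maximal ideal $\fm_i$ of $\cO_i$.
Since $x_3\in\fm_i$, we have $e\leq3$.
Write an element of $\fm_i$ as $a+v^rb$ with $a\in\Lambda$, $b\in S'$.
Then $\val(a)\geq e$, with equality for the element $z$.
In particular, $e$ is an integer and $\fm_i/v^e\subset\Lambda_{r-3}$.
An element of $\Lambda_{r-3}$ of value zero is a unit of $S'$, hence of $\Lambda_{r-3}$.
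This applies to $z/v^e$, so $\cO_i[\fm_i/z]\subset\Lambda_{r-3}$.
The ring $\cO_{i+1}$ is obtained by inverting the elements of value zero, and the claim follows.

Suppose $\cO_i$ is regular for some $i$ with $3i<\rho$.
Then it is a discrete valuation ring of $K$ contained in $S'\neq K$, so $\cO_i=S'$.
The claim gives $S'=\Lambda+vS'$, so $S'/vS'$ has length one.
This contradicts \eqref{eq:length}.
Hence the number of singular rings in the chain is at least
$$
\frac\rho3\geq\frac13\Big(\frac{8W}{\lambda_0}-1\Big)\geq\frac{2W}{\lambda_0}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}(1)]
Let $X$ be the surface of Setup \ref{Setup:surface}, with $T$ large.
Its local ring at the origin is forced by Example \ref{Ex:forced}.
The local rings in the intermediate states are forced by Proposition \ref{Prop:order}.
The ring $\cO_0$ is a quadratic transform of the last of them, since $x_4\in\fq$.
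We continue with the chain of Proposition \ref{Prop:curve}.
Lemma \ref{Lem:chain} and \eqref{eq:weight} yield
$$
\ell(X)\geq T!/\lambda_0.
$$
The equations of $X$ have degree at most $648(6T+13)+2$.
We choose the largest $T$ for which this number is at most $D$.
\end{proof}

\begin{Cor}\label{Cor:quadrics}
There is a constant $c'>0$ such that, for all large $n$, there is a normal surface $X\subset\A^n_k$ with one singular point, defined by $n-2$ polynomials of degree at most two, with
$$
\ell(X)\geq2^{2^{c'n}}.
$$
\end{Cor}

\begin{proof}
The equations $F,F'$ of Setup \ref{Setup:surface} are built from a bounded number of monomials of degree $O(T)$ by a bounded number of operations.
By repeated squaring, they can be computed from $x_1,\ldots,x_4$ and constants with $O(\log T)$ additions and multiplications.
We introduce a variable and an equation for each operation, and we set the two variables representing $F$ and $F'$ equal to zero.
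This embeds $X$ in an affine space of dimension $O(\log T)$, with equations as required.
Adding variables that are set to zero, we can reach any larger dimension.
So, for given $n$, we can take $T$ exponential in $n$.
\end{proof}

\begin{Rk}
The proofs use only that the centers are regular, contain no component, and satisfy the equality of orders in Theorem \ref{Thm:order}.
They give no lower bound for procedures that allow other regular centers, weighted blow-ups or normalizations.
We do not know whether the rates in Theorem \ref{MainThm} are optimal; in particular, we do not know whether a surface in $\A^3$ can need exponentially many permissible blow-ups.
\end{Rk}

\begin{thebibliography}{BGMW2}

\bibitem[BGMW1]{BGMW1}
E.~Bierstone, D.~Grigoriev, P.~Milman, and J.~W{\l}odarczyk,
\newblock Effective Hironaka resolution and its complexity,
\newblock {\em Asian J. Math.} {\bf 15} (2011), 193--228.

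\bibitem[BGMW2]{BGMW2}
\bysame,
\newblock Effective resolution of singularities,
\newblock {\em preprint} (2025), arXiv:2511.07639.

\bibitem[BM]{BM}
E.~Bierstone and P.~Milman,
\newblock Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant,
\newblock {\em Invent. Math.} {\bf 128} (1997), 207--302.

\bibitem[Bl]{Bl}
R.~Blanco,
\newblock Complexity of Villamayor's algorithm in the non exceptional monomial case,
\newblock arXiv:0704.3416.

\bibitem[CST]{CST}
H.~Cobo, M.~J.~Soto, and J.~M.~Tornero,
\newblock Combinatorics and their evolution in resolution of embedded algebroid surfaces,
\newblock arXiv:1905.12338.

\bibitem[CJS]{CJS}
V.~Cossart, U.~Jannsen, and S.~Saito,
\newblock Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes,
\newblock arXiv:0905.2191 (we use the numbering of this version);
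book version: {\em Desingularization: invariants and strategy}, Lecture Notes in Math. {\bf 2270}, Springer (2020).

\bibitem[HKR]{HKR}
J.~Heintz, B.~Kuijpers, and A.~Rojas Paredes,
\newblock Software engineering and complexity in effective algebraic geometry,
\newblock arXiv:1110.3030.

\bibitem[H]{H}
H.~Hironaka,
\newblock Resolution of singularities of an algebraic variety over a field of characteristic zero I, II,
\newblock {\em Ann. of Math.} {\bf 79} (1964), 109--203, 205--326.

\bibitem[PT]{PT}
R.~Piedra and J.~M.~Tornero,
\newblock Hironaka's characteristic polygon and effective resolution of surfaces,
\newblock arXiv:math/0604384.

\bibitem[Sp]{Sp}
M.~Spivakovsky,
\newblock A solution to Hironaka's polyhedra game,
\newblock in {\em Arithmetic and geometry, Vol.~II}, 419--432, Progr. Math. {\bf 36}, Birkh\"auser (1983).

\bibitem[T]{T}
J.~Teitelbaum,
\newblock The computational complexity of the resolution of plane curve singularities,
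\newblock {\em Math. Comp.} {\bf 54} (1990), 797--837.

\end{thebibliography}
\end{document}
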